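# Confidence sets and rank tests for low-rank matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** An unknown matrix is observed in Gaussian noise, or through $n$ Gaussian linear measurements. We find, up to constants, the minimax separation for testing rank at most $k_0$ against rank at most $k_1$. We also find the smallest diameter, at rank $k_0$, of a confidence set that is honest for rank $k_1$. Both results cover rectangular matrices and every Schatten norm between the nuclear and the Frobenius norm. For square matrices, adaptive inference in nuclear norm is possible if and only if $k_1=O(k_0\log^2(1+k_0))$. Earlier work left open the range between $k_1\asymp k_0$ and $k_1\asymp k_0^2$. The procedures rest on an unbiased estimator of the cosine transform of the singular values, with a variance bound that depends neither on the matrix nor on its dimensions.

*Keywords:* adaptive confidence set, composite testing problem, nuclear norm, rank, trace regression.

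## 1. Introduction

Let $M$ be an unknown $d_1\times d_2$ matrix, $d_1\le d_2$, observed in the trace regression model
$$y_i=\langle X_i,M\rangle+\varepsilon_i,\qquad i=1,\dots,n.\tag{1}$$
Here $\langle X,M\rangle=\operatorname{tr}(X^TM)$, and the entries of the $X_i$ and the errors $\varepsilon_i$ are independent $N(0,1)$ variables. Alongside (1) we study the matrix model
$$Y=M+n^{-1/2}Z,\tag{2}$$
where $Z$ has independent $N(0,1)$ entries. In this introduction we take $d_1=d_2=d$.

Write $\sigma_1(M)\ge\sigma_2(M)\ge\cdots$ for the singular values and $\|M\|_q$ for their $\ell^q$-norm. Thus $q=1,2,\infty$ give the nuclear, Frobenius and operator norms. Let $R(k)$ be the set of matrices of rank at most $k$, intersected in model (1) with the ball $\|M\|_2\le1$. Without knowledge of $k$, a matrix in $R(k)$ can be estimated at the rate $\sqrt{kd/n}$ in Frobenius norm and $k\sqrt{d/n}$ in nuclear norm; see Candès and Plan (2011) and Ma and Wu (2015).

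We ask how much of this accuracy can be certified from the data. A confidence set $\mathcal C$ is *honest* over $R(k_1)$ if
$$\inf_{M\in R(k_1)}P_M(M\in\mathcal C)\ge1-\alpha.\tag{3}$$
For $k_0\le k_1$ we look for the smallest $r$ such that its diameter $|\mathcal C|_q$ in the norm $\|\cdot\|_q$ satisfies
$$\sup_{M\in R(k_0)}P_M(|\mathcal C|_q>r)\le\alpha.\tag{4}$$
The set *adapts* to rank $k_0$ if $r$ can be taken of the order of the estimation rate over $R(k_0)$.

In Frobenius norm adaptation is possible; see Carpentier, Eisert, Gross and Nickl (2019) and, for matrix completion, Carpentier, Klopp, Löffler and Nickl (2018). The first of these papers also treats the nuclear norm for positive semidefinite matrices of unit trace. Without that constraint, Carpentier and Nickl (2015) proved that no honest nuclear-norm confidence set adapts to all ranks. They compare the estimation rate $k_0\sqrt{d/n}$ with the boundary $\sqrt{k_1}\min(\sqrt{d/n},n^{-1/4})$ for detecting that $M\ne0$. This excludes adaptation only if $k_1/k_0^2\to\infty$. At the other end, adaptation is trivial if $k_1=O(k_0)$. To our knowledge nothing was known in between. The answer is given by neither of these two thresholds.

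**Theorem 1.** *Let $1\le k_0\le k_1\le d$ and fix $0<\alpha\le1/5$. In model (2), and in model (1) with $n\ge k_0d$, the smallest $r$ for which (3) and (4) can hold with $q=1$ is of order*
$$\sqrt{\frac dn}\,\Big(k_0+\frac{\sqrt{k_0k_1}}{\log(1+k_0)}\Big).$$
*In particular, adaptation in nuclear norm is possible if and only if $k_1=O(k_0\log^2(1+k_0))$.*

The idea behind the proof is taken from the work of Nickl and van de Geer (2013) on sparse regression, which builds on Hoffmann and Nickl (2011) and Bull and Nickl (2013). It is that adaptive inference amounts to testing whether the parameter lies in the smaller model. A small honest confidence set yields such a test, and the outcome of a test tells us which radius to report. Let $M_{(k)}$ denote the singular value decomposition of $M$ truncated after $k$ terms, and put
$$\tilde R_q(k_1,\rho)=\{M\in R(k_1):\|M-M_{(k_0)}\|_q\ge\rho\}.$$
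We are led to the composite problem
$$H_0:M\in R(k_0)\qquad\text{vs.}\qquad H_1:M\in\tilde R_q(k_1,\rho).\tag{5}$$

Testing the rank is a classical question; see, for example, Kritchman and Nadler (2009) and Choi, Taylor and Tibshirani (2017). The theory of optimal detection, as in Onatski, Moreira and Hallin (2014), Carpentier and Nickl (2015) and Banks et al. (2018), concerns the null hypothesis of no signal. We know of no earlier determination of the minimax rate in (5).

**Theorem 2.** *Let $1\le k_0\le d/2$, $k_0<k_1\le d$ and $\Delta=k_1-k_0$. In model (2), and in model (1) with $n\ge k_0d$, the minimax rate of testing in (5) with $q=2$ is given by*
$$\rho^2\asymp\frac{d\Delta}{n}\cdot\frac{\log^2(1+\sqrt{k_0/\Delta})}{\log^2(1+k_0)}.$$

If $\Delta\le k_0^{1-\eta}$ for a fixed $\eta>0$, the rate is $\Delta d/n$. If $\Delta\ge k_0$, it is $k_0d/(n\log^2(1+k_0))$ and no longer depends on $k_1$. In the regime studied by Nickl and van de Geer, the composite null hypothesis is no harder to test than the simple one. Here it can be harder even for $k_0=1$: in model (1), the squared rate is then $d/n$, against $\min(d/n,n^{-1/2})$ for $H_0:M=0$.

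Our test counts singular values that lie below the noise level. In model (2), draw an independent copy $Z'$ of $Z$, put $\kappa=\sqrt{d_1d_2}/n$, and define
$$A=\kappa^{-1}(Y+\mathrm i\,n^{-1/2}Z')(Y+\mathrm i\,n^{-1/2}Z')^T,\qquad \hat F(s)=\operatorname{Re}\operatorname{tr}\{I-\cos(s\sqrt A)\}.\tag{6}$$
The transpose is taken without conjugation, and the cosine is defined by its power series in $A$. Lemma 3 shows that $\hat F(s)$ is unbiased for $\sum_j\{1-\cos(s\sigma_j(M)/\sqrt\kappa)\}$, with variance at most $Ce^{Cs}$ for $s\le d_1$. Frequencies up to a multiple of $\log k_0$ can therefore be used, which explains the logarithms above.

Several ingredients have precedents. Adding imaginary noise to remove bias goes back to Stefanski (1989). Cosine statistics were used to count nonzero normal means by Jin (2008) and by Carpentier and Verzelen (2019), who solved the vector analogue of (5); see Carpentier and Verzelen (2021) for regression. Lower bounds by moment matching are due to Lepski, Nemirovski and Spokoiny (1999), Cai and Low (2011) and Wu and Yang (2019), among others. The closest work for matrices is Thépaut and Verzelen (2024), who estimate Schatten norms in model (2) using unbiased polynomial statistics, and in which the scale $\sqrt\kappa$ also appears. What we add is a variance bound that is uniform over matrices of arbitrarily large norm, and a reduction of the lower bound to rank one that also works in model (1).

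## 2. Main results

We now allow all $d_1\le d_2$ and $1\le q\le2$. With $\kappa=\sqrt{d_1d_2}/n$ and $\Delta=k_1-k_0$, the results are summarised by two quantities. The rate of testing is
$$\rho_q=\Delta^{1/q}\sqrt\kappa\,\tau,\qquad \tau=\frac{\log(1+\sqrt{k_0/\Delta})}{\log(1+k_0)}.\tag{7}$$
The optimal diameter is $r_q(k_0,k_1)$, where
$$r_q(k,k_1)=k^{1/q}\sqrt{\frac{d_2}n}+k_1^{1/q-1/2}\,\frac{\sqrt{\kappa k}}{\log(1+k)}.\tag{8}$$
The first term in (8) is the rate of estimation. The second is of order $\rho_q$ when $k=k_0\le k_1/2$. We work under either of the following conditions.

**Condition 1.** The data follow (2), and $M$ is arbitrary.

**Condition 2.** The data follow (1), and $\|M\|_2\le1$.

Procedures may be randomised, and events involving a confidence set are assumed measurable. The constants $c,C>0$ are universal in lower bounds and depend only on $\alpha$ in upper bounds. We make no attempt to find their best values.

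### 2.1. Testing the rank

**Theorem 3.** *Assume Condition 1 or 2, and let $1\le k_0<k_1\le d_1$.*

(A) Lower bound. *Let $k_0\le d_1/2$, and under Condition 2 let $n\ge k_0\sqrt{d_1d_2}$. If $\rho\le c\rho_q$, then every test $\Psi$ of (5) satisfies*
$$\sup_{H_0}P_M(\Psi=1)+\sup_{H_1}P_M(\Psi=0)\ge0.7.$$

(B) Upper bound. *For every $0<\alpha<1$ there is a test, depending on neither $k_1$ nor $q$, whose two error probabilities in (5) are at most $\alpha$ whenever $\rho\ge C\rho_q$.*

We do not know whether (A) extends to $k_0$ close to $d_1$. The next theorem has no such restriction.

### 2.2. Confidence sets in Schatten norms

**Theorem 4.** *Assume Condition 1 or 2, and let $1\le k_1\le d_1$.*

(A) Lower bound. *Let $1\le k_0\le k_1$ and $\alpha\le1/5$, and under Condition 2 let $n\ge k_0d_2$. If a confidence set satisfies (3) and (4), then $r\ge c\,r_q(k_0,k_1)$.*

(B) Upper bound. *For every $0<\alpha<1$ there is a confidence ball that satisfies (3), and satisfies (4) with $r=C\,r_q(k_0,k_1)$ for all $1\le k_0\le k_1$ simultaneously. Its centre depends on neither $k_1$ nor $q$.*

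Now let $n,d_1,d_2,k_0,k_1$ vary along a sequence, with $q$ and $\alpha$ fixed. For $R(k_0)\subset\Theta\subset R(k_1)$, call a confidence set *adaptive over $\Theta$* if it is honest over $\Theta$ and, with probability at least $1-\alpha$, its diameter is $O(k_0^{1/q}\sqrt{d_2/n})$ uniformly on $R(k_0)$ and $O(k_1^{1/q}\sqrt{d_2/n})$ uniformly on $\Theta$.

**Corollary 1.** *Under the assumptions of Theorem 4(A), let $q<2$ and*
$$w=\big(\sqrt{d_2/d_1}\,\log^2(1+k_0)\big)^{q/(2-q)}.$$

(a) *An adaptive confidence set over $R(k_1)$ exists if and only if $k_1=O(k_0w)$.*

(b) *Suppose $k_1/(k_0w)\to\infty$. An adaptive confidence set over $R(k_0)\cup\tilde R_q(k_1,\rho)$ exists if $\rho\ge C\rho_q$, and does not exist if $\rho\le c\rho_q$.*

## 3. Proofs

Theorems 1 and 2 are special cases of Theorems 4 and 3. We prove the lower bounds in Section 3.1 and the upper bounds in Section 3.2, using three lemmas from Section 3.3.

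Let $G$ be a $d\times m$ standard Gaussian matrix and $u\ge0$. With probability at least $1-2e^{-u^2/2}$, its singular values lie between $|\sqrt m-\sqrt d|-u$ and $\sqrt m+\sqrt d+u$ (Davidson and Szarek, 2001, Theorem II.13). Hence, with probability at least $1-2e^{-du^2/2}$,
$$\|GG^T-mI\|_\infty\le2\sqrt{md}\,(1+u)+d(1+u)^2.\tag{9}$$
We also use that $M_{(k)}$ is a best approximation of rank $k$ in every Schatten norm.

### 3.1. Proof of Theorems 3(A) and 4(A)

#### 3.1.1. Proof of Theorem 3(A)

The laws $P_M$ are defined for every matrix $M$. Write $P_\pi=\int P_M\,d\pi(M)$. It suffices to construct priors with
$$\mathrm{TV}(P_{\pi_0},P_{\pi_1})\le0.1,\qquad\pi_0(R(k_0))\ge0.9,\qquad\pi_1(\tilde R_q(k_1,c\rho_q))\ge0.9.\tag{10}$$

*The priors.* Our matrices are supported on three blocks with disjoint rows and disjoint columns. The first has size $(k_0-1)\times(k_0-1)$. The second and third have size $e_1\times e_2$, where
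$$e_j=\lfloor(d_j-k_0+1)/2\rfloor\ge d_j/4.$$
Put $b=1/200$ and $a=b/(2e^2)$. For a probability measure $\mu$ on $[0,a]$ and an integer $K\ge1$, define
$$\Gamma=\sqrt{\kappa\theta}\,uv^T,\qquad\Gamma'=\sqrt{\kappa\xi}\,u'v'^T.\tag{11}$$
Here $u,v$ are uniform unit vectors in the rows and columns of the second block, $u',v'$ are the same for the third block, and $\theta\sim\mu$. The variable $\xi$ equals $b$ plus a sum of $K+1$ independent uniform variables on $[0,b/(K+1)]$. All these variables are independent. The purpose of $\Gamma'$ is to mask the Frobenius norm of $\Gamma$, which model (1) can reveal very precisely.

Let $\Delta'=\lceil\Delta/32\rceil$, let $0\le k\le k_0/16$ be an integer chosen below, and put $m=k+\Delta'$. If $d_1<16$ then $m=1$, and otherwise $m\le d_1/16+1\le e_1/2$. Let $M^\circ$ be a fixed matrix in the first block with $k_0-1-k$ nonzero singular values, all equal to $\sqrt{\kappa a}$. For $j=0,1$, let $\pi_j$ be the law of
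$$M=M^\circ+\Gamma'+\Gamma_1+\dots+\Gamma_m,$$
where the $\Gamma_i$ are independent copies of $\Gamma$ with $\mu=\mu_j$.

Adding an independent random matrix $M'$ to the parameter is a Markov kernel on the data: it maps $Y$ to $Y+M'$, or $y_i$ to $y_i+\langle X_i,M'\rangle$. We may therefore replace $\mu_0$ by $\mu_1$ one index at a time, and apply Lemma 1 to $\Gamma'+\Gamma_i$ at each step. If $\mu_0$ and $\mu_1$ have the same moments of order less than $K$, this gives
$$\mathrm{TV}(P_{\pi_0},P_{\pi_1})\le8m\,2^{-K}\int\frac\theta a\,d(\mu_0+\mu_1)(\theta).\tag{12}$$

*Case 1: $h:=\min(\lfloor k_0/16\rfloor,\Delta')\ge120$.* Take $k=\lfloor k_0/16\rfloor$ and $K=\lceil\log_2(160k)\rceil$, and define $z>0$ by $m\tanh^2z=k-h/2$. Then
$$\sinh^2z=\frac{k-h/2}{\Delta'+h/2}\in\Big[\frac k{3\Delta'},\frac k{\Delta'}\Big].$$
So $z\le K-1$ and $z\asymp\log(1+\sqrt{k_0/\Delta})$. Let $\mu_0,\mu_1$ be the measures of Lemma 2. Then $\mu_1$ is supported on $[\theta_*,a]$, where
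$$\theta_*=a\tanh^2\{z/(K-1)\}\ge c\tau^2.$$
The first moments agree, and $m\int\theta\,d\mu_0\le ka$. Hence (12) is at most $16k2^{-K}\le0.1$.

Under $\pi_0$, the number of nonzero $\Gamma_i$ is binomial, with mean $k-h/2$ and variance at most $\min(k-h/2,\Delta'+h/2)\le3h/2$. By Chebyshev's inequality it exceeds $k$ with probability at most $6/h\le0.05$. Outside this event $M$ has rank at most $k_0$.

*Case 2: $h<120$.* Take $k=0$, $K=1$, $\mu_0=\delta_0$ and $\mu_1=\delta_{\theta_*}$ with $\theta_*=a/(40m)$. Then (12) is at most $0.1$, and $M$ has rank $k_0$ under $\pi_0$. We always have $\tau\le1$ and $\tau^2\le Ck_0/\Delta$. In this case $\Delta$ or $k_0$ is bounded, so again $\theta_*\ge c\tau^2$.

*Separation.* Under $\pi_1$, the second block equals $\sqrt\kappa\,U\operatorname{diag}(\sqrt{\theta_i})V^T$, where $U$ and $V$ each have $m$ independent uniform unit columns. We have $\sigma_m(U)\ge c$ with probability at least $0.99$. This is trivial for $m=1$. For $m\le e_1/2$, obtain $U$ by normalising the columns of a Gaussian matrix $G$, so that $\sigma_m(U)\ge\sigma_m(G)/\sigma_1(G)$. The singular value bounds above then cover all large $e_1$, and in the finitely many remaining cases $G$ has full rank almost surely. The same holds for $V$.

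Thus, with probability at least $0.98$, the matrix $M$ has exactly $k_0+\Delta'\le k_1$ nonzero singular values, each at least $c\sqrt{\kappa\theta_*}$. This gives $\|M-M_{(k_0)}\|_q\ge c\rho_q$.

Finally, under either prior, $\mathbb E\|M\|_2^2\le\kappa(k_0a+2b)\le3b\kappa k_0$. Under Condition 2 we have $\kappa k_0\le1$, so $\|M\|_2>1$ has probability at most $0.015$. This proves (10). ∎

#### 3.1.2. Proof of Theorem 4(A)

We first bound $r$ by the estimation rate. Let the first $k_0$ rows of $M$ have independent $N(0,1/(100n))$ entries, and let the other rows vanish. Then $M\in R(k_0)$ with probability at least $0.99$. Let $M'$ be an independent draw from the posterior, so that $M'$ and $M$ have the same joint law with the data. By (3) and (4),
$$P(\|M-M'\|_q\le r)\ge P(M,M'\in\mathcal C,\ |\mathcal C|_q\le r)\ge1-3\alpha-0.02\ge0.38.$$

The posterior is Gaussian. Its precision matrix is $101nI$ in model (2). In model (1) it is $100nI+\mathbf X^T\mathbf X$, where $\mathbf X$ is an $n\times k_0d_2$ standard Gaussian matrix, and so it is at most $125nI$ with probability at least $0.98$. By the inequality of Anderson (1955), enlarging the covariance of a centred Gaussian vector cannot increase the probability of a symmetric convex set. Hence, for a $k_0\times d_2$ standard Gaussian matrix $G$,
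$$P\big(\|G\|_q\le r\sqrt{125n/2}\big)\ge0.36.$$
On the other hand, $\|G\|_q^q\ge\|G\|_2^2/\|G\|_\infty^{2-q}\ge ck_0d_2^{q/2}$ with probability at least $0.9$. Therefore $r\ge ck_0^{1/q}\sqrt{d_2/n}$. If $k_1<2k_0$, this term dominates (8) up to a constant, and the proof is complete.

If $k_1\ge2k_0$, then $k_0\le d_1/2$. Define a test by
$$\Psi=0\iff\mathcal C\cap R(k_0)\ne\emptyset\ \text{ and }\ |\mathcal C|_q\le r.\tag{13}$$
Its type one error is at most $2\alpha$. If $M\in\tilde R_q(k_1,\rho)$ with $\rho>r$, then $\Psi=0$ forces $M\notin\mathcal C$, so the type two error is at most $\alpha$. Since $3\alpha<0.7$, Theorem 3(A) gives $r\ge c\rho_q$. As $\Delta\ge k_1/2\ge k_0$, the rate $\rho_q$ is of the order of the second term in (8). ∎

### 3.2. Proofs of upper bounds: Theorems 3(B) and 4(B), and Corollary 1

We begin with Condition 1. By scaling we may take $n=1$, so that $Y=M+Z$ and $\kappa=\sqrt{d_1d_2}$. Put $x_i=\sigma_i(M)/\sqrt\kappa$, with $x_i=0$ for $i>d_1$.

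For an integer $l\ge1$ and $t>0$, let $\nu_{l,t}$ be the law of the absolute value of a sum of $2l$ independent uniform variables on $[-t/(2l),t/(2l)]$. It is supported on $[0,t]$, and
$$\phi_{l,t}(x):=\int(1-\cos sx)\,d\nu_{l,t}(s)=1-\Big(\frac{\sin(tx/2l)}{tx/2l}\Big)^{2l}.$$
This function takes values in $[0,1]$ and vanishes at zero. Moreover,
$$\phi_{l,t}(x)\ge1-e^{-2l}\ \text{ if }tx\ge2el,\qquad\phi_{1,t}(x)\ge c\min(1,t^2x^2).\tag{14}$$

Let $C_0\ge1$ be the constant in Lemma 3. For $1\le k\le2d_1$ put $t_k=\log(ek)/(2C_0)$, which is at most $d_1$, and
$$\Phi_{l,k}=\sum_i\phi_{l,t_k}(x_i),\qquad\hat\Phi_{l,k}=\int\hat F\,d\nu_{l,t_k}.$$
Then $\Phi_{l,k}\le\operatorname{rank}(M)$. By Lemma 3 and Jensen's inequality,
$$\mathbb E(\hat\Phi_{l,k}-\Phi_{l,k})^2\le C_0\sqrt{ek}.\tag{15}$$

#### 3.2.1. Proof of Theorem 3(B) under Condition 1

Write $k=k_0$, $t=t_k$ and $\bar l=\lceil\frac12\log(4k)\rceil$. Reject $H_0$ if
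$$\max_{l\le\bar l}\hat\Phi_{l,k}>k+D\sqrt k\qquad\text{or}\qquad\sigma_{k+1}(Y)^2-d_2>D\kappa.$$
Let $\Pi$ be the orthogonal projection onto the row space of $M$, which has dimension at most $d_1$. By (15) and the Gaussian matrix bounds, we can choose $D=D(\alpha)\ge1$ such that, for every $M$, with probability at least $1-\alpha$,
$$\max_{l\le\bar l}|\hat\Phi_{l,k}-\Phi_{l,k}|\le D\sqrt k,\qquad2\|Z\Pi\|_\infty^2+\|ZZ^T-d_2I\|_\infty\le D\kappa.$$
We argue on this event. For a unit vector $u$,
$$2|\langle M^Tu,Z^Tu\rangle|\le\tfrac12|M^Tu|^2+2\|Z\Pi\|_\infty^2.$$
Consequently
$$\tfrac12MM^T-D\kappa I\preceq YY^T-d_2I\preceq\tfrac32MM^T+D\kappa I.$$
It follows that the test accepts when $M\in R(k)$. It also follows that, for any $M$, acceptance implies
$$x_{k+1}^2\le4D,\qquad\max_{l\le\bar l}\Phi_{l,k}\le k+2D\sqrt k.\tag{16}$$

We claim that (16) implies
$$x_{k+j}\le C\,\frac{\log(ek/j)}{\log(ek)},\qquad1\le j\le k.\tag{17}$$
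If $j\le4D\sqrt k$, the ratio in (17) is bounded below, and the first part of (16) suffices. If $j>4D\sqrt k$, take $l=\lceil\frac12\log(4k/j)\rceil$. Were $tx_{k+j}\ge2el$, then (14) would give
$$\Phi_{l,k}\ge(k+j)(1-e^{-2l})\ge k+j/2>k+2D\sqrt k,$$
contradicting (16). This proves (17).

Summing the squares in (17), we obtain for $J\le k$
$$\sum_{j\le J}x_{k+j}^2\le CJ\,\frac{\log^2(ek/J)}{\log^2(ek)}.$$
For $j>k$ we have $tx_{k+j}\le tx_{2k}\le C$. The second part of (14) then gives
$$\sum_{j>k}x_{k+j}^2\le Ct^{-2}\Phi_{1,k}\le Ck/\log^2(ek).$$
Whether $\Delta\le k$ or $\Delta>k$, we conclude that $\sum_{j\le\Delta}x_{k+j}^2\le C\Delta\tau^2$. For $M\in R(k_1)$, Hölder's inequality now gives $\|M-M_{(k)}\|_q\le C\rho_q$. So the test rejects whenever the separation is a larger multiple of $\rho_q$. ∎

#### 3.2.2. Proof of Theorem 4(B) under Condition 1

Let $k$ range over the powers of two in $[1,2d_1)$. By (15), we can choose $D=D(\alpha)$ such that, with probability at least $1-\alpha$,
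$$|\hat\Phi_{1,k}-\Phi_{1,k}|\le Dk\ \text{ for all these }k,\qquad\|Z\|_\infty\le D\sqrt{d_2}.$$
Let $\hat k$ be the least $k$ with $\hat\Phi_{1,k}\le(D+1)k$, and the largest $k$ if there is none. On the above event such a $k$ exists, and
$$\hat k\le2\max(1,\operatorname{rank}M),\qquad\Phi_{1,\hat k}\le(2D+1)\hat k.$$
Put $t=t_{\hat k}$. By (14), there is an integer $D'=D'(\alpha)$ such that
$$\sum_i\min(1,t^2x_i^2)\le m:=D'\hat k.$$
Hence $tx_{m+1}<1$ and $\|M-M_{(m)}\|_2^2\le\kappa m/t^2$.

Take $\hat M=Y_{(m)}$. Since $\sigma_{m+1}(Y)\le\sigma_{m+1}(M)+\|Z\|_\infty$,
$$\|\hat M-M_{(m)}\|_\infty\le2\sigma_{m+1}(M)+2\|Z\|_\infty\le C\sqrt{d_2}.$$
This difference has rank at most $2m$. For $M\in R(k_1)$ we therefore obtain
$$\|\hat M-M\|_q\le C(2m)^{1/q}\sqrt{d_2}+k_1^{1/q-1/2}\sqrt{\kappa m}/t\le C\,r_q(\hat k,k_1).\tag{18}$$
The ball with centre $\hat M$ and radius $Cr_q(\hat k,k_1)$ is thus honest. If $M\in R(k_0)$, then on the same event $\hat k\le2k_0$, and so $r_q(\hat k,k_1)\le Cr_q(k_0,k_1)$. ∎

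#### 3.2.3. Proof of Theorems 3(B) and 4(B) under Condition 2

Identify matrices with vectors, and put $V=\sum_iy_iX_i/|y|$. Gaussian conditioning shows that, given $y$,
$$V\sim N\Big(\lambda M,\ I-\frac{M\otimes M}{1+\|M\|_2^2}\Big),\qquad\lambda=\frac{|y|}{1+\|M\|_2^2}.$$
The density of this law with respect to $N(\lambda M,I)$ is at most $(1+\|M\|_2^2)^{1/2}\le\sqrt2$. Apply the preceding procedures to $V$, with unit noise level and with $\alpha/3$ in place of $\alpha$. Their conclusions then hold for the matrix $\lambda M$, except with probability $\alpha/2$.

The variable $\chi=|y|^2/(1+\|M\|_2^2)$ has the $\chi^2_n$ law. Put $\hat\lambda=n/|y|$, so that $\lambda/\hat\lambda=\chi/n$. Except with probability $\alpha/2$,
$$\min(\lambda,\hat\lambda)\ge c\sqrt n,\qquad|\lambda/\hat\lambda-1|\le Cn^{-1/2}.$$
Since $\lambda M$ and $M$ have the same rank, Theorem 3(B) follows.

For Theorem 4(B), let $\tilde M$ be the estimator of $\lambda M$ from Section 3.2.2, and take $\hat M=\tilde M/\hat\lambda$. For $M\in R(k_1)$ we have $\|M\|_q\le k_1^{1/q-1/2}$. Therefore, by (18),
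$$\|\hat M-M\|_q\le\frac{\|\tilde M-\lambda M\|_q}{\hat\lambda}+Cn^{-1/2}k_1^{1/q-1/2}\le C\,r_q(\hat k,k_1).$$
We conclude as before. ∎

#### 3.2.4. Proof of Corollary 1

Part (a) follows from Theorem 4 on comparing the two terms in (8).

In (b), the assumption implies $k_1/k_0\to\infty$ and $k_0^{1/q}\sqrt{d_2/n}=o(\rho_q)$. Suppose $\rho\le c\rho_q$. The argument following (13) uses honesty only on $R(k_0)\cup\tilde R_q(k_1,c\rho_q)$. It shows that the diameter on $R(k_0)$ is at least $c\rho_q$, which excludes adaptation.

Suppose $\rho\ge C\rho_q$. Let $\Psi$ be the test of Theorem 3(B) and $\hat M$ the centre in Theorem 4(B), both at level $\alpha/2$. As $\hat M$ does not depend on $k_1$, its error on $R(k)$ is at most $Cr_q(k,k)\le Ck^{1/q}\sqrt{d_2/n}$ with probability at least $1-\alpha/2$, for each $k$. The ball with centre $\hat M$ and radius $Ck_\Psi^{1/q}\sqrt{d_2/n}$ is therefore adaptive. ∎

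### 3.3. Remaining proofs

#### 3.3.1. A perturbation of rank one

**Lemma 1.** *Let $Q_\mu$ be the law of the data when $M=\Gamma+\Gamma'$ is drawn as in (11). In model (1) assume $\kappa\le1$. If the probability measures $\mu_0,\mu_1$ on $[0,a]$ have the same moments of order less than $K$, then*
$$\mathrm{TV}(Q_{\mu_0},Q_{\mu_1})\le8\cdot2^{-K}\int\frac\theta a\,d(\mu_0+\mu_1)(\theta).$$

*Proof.* We reveal $\omega=\theta+\xi\in[b,3b]$ to the observer, which can only increase the total variation distance. Given $\omega$, we have $\|M\|_2^2=\kappa\omega$.

Let $Q^\omega$ be a reference law defined as follows. In model (2) it is the law of $n^{-1/2}Z$. In model (1) it makes the $y_i$ independent $N(0,1+\kappa\omega)$ variables, independent of the design. If $\|M\|_2^2=\|M'\|_2^2=\kappa\omega$, the inner product of the two likelihood ratios in $L^2(Q^\omega)$ is
$$\exp(n\langle M,M'\rangle)\ \text{ in model (2)},\qquad\Big(1-\frac{\langle M,M'\rangle}{1+\kappa\omega}\Big)^{-n}\ \text{ in model (1)}.\tag{19}$$
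The first formula is elementary. The second is standard; compare Verzelen and Villers (2010). To check it, put $\varrho=\|M\|_2/\sqrt{1+\kappa\omega}$ and let $h_j$ be the orthonormal Hermite polynomials. By Mehler's formula, the likelihood ratio of one observation is
$$\sum_j\varrho^j\,h_j\Big(\frac{y}{\sqrt{1+\kappa\omega}}\Big)\,h_j\Big(\frac{\langle X,M\rangle}{\|M\|_2}\Big).$$
The inner product of two such series is $\sum_j\{\langle M,M'\rangle/(1+\kappa\omega)\}^j$, as required.

In both models, (19) has the form $\sum_jc_j\langle M,M'\rangle^j$. We have $0\le c_j\le n^j/j!$ in model (2), and $0\le c_j\le\binom{n+j-1}{j}$ in model (1).

For $\theta\in[0,b]$, let $\Lambda_\omega(\theta)$ be the likelihood ratio with $\xi=\omega-\theta$, averaged over $u,v,u',v'$. Let $\zeta=\langle u,\tilde u\rangle\langle v,\tilde v\rangle$, where $\tilde u,\tilde v$ are independent copies of $u,v$. This variable is symmetric and satisfies $|\zeta|\le1$. The moments of the uniform law on the sphere give
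$$\mathbb E\zeta^{2i}\le\frac{((2i-1)!!)^2}{(e_1e_2)^i}\le\frac{(2i)!}{(e_1e_2)^i}.$$
The two blocks are disjoint and their directions are independent. Expanding (19), we find
$$\langle\Lambda_\omega(\theta),\Lambda_\omega(\eta)\rangle=\sum_{i,j\ge0}\gamma_{ij}(\theta\eta)^i\{(\omega-\theta)(\omega-\eta)\}^j,$$
where, with $l=i+j$,
$$\gamma_{ij}=c_{2l}\binom{2l}{2i}\kappa^{2l}\,\mathbb E\zeta^{2i}\,\mathbb E\zeta^{2j}\ge0.$$

We claim that $\gamma_{ij}\le144^l$. Recall that $n\kappa\le4\sqrt{e_1e_2}$. In model (2) this gives $\gamma_{ij}\le16^l$. In model (1) with $l\le n$, we have $c_{2l}\le(3n)^{2l}/(2l)!$, which gives $144^l$. In model (1) with $l>n$, use $c_{2l}\le8^l$, $|\zeta|\le1$ and $\kappa\le1$ to get $32^l$.

The curve $\theta\mapsto\Lambda_\omega(\theta)$ has the same inner products as the curve
$$\theta\mapsto\big(\sqrt{\gamma_{ij}}\,\theta^i(\omega-\theta)^j\big)_{i,j}\in\ell^2,$$
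so the two are linearly isometric. The latter is analytic, with norm at most $2$, on the complex region $|\theta|,|\omega-\theta|\le4b=1/50$. This region contains the disc of radius $b$ around every point of $[0,b]$. Cauchy's estimate therefore yields
$$\|\Lambda_\omega^{(j)}(\theta)\|_{L^1(Q^\omega)}\le\|\Lambda_\omega^{(j)}(\theta)\|_{L^2(Q^\omega)}\le2\,j!\,b^{-j},\qquad0\le\theta\le b.$$

Let $f$ be the density of $\xi$, a shifted convolution of $K+1$ uniform densities. Then $f^{(K-1)}$ is absolutely continuous. Placing one derivative on each of $j$ factors gives
$$\|f^{(j)}\|_{L^1}\le\{(2K+2)/b\}^j,\qquad j\le K.$$
Given $\theta$, the joint density of $\omega$ and the data with respect to $d\omega\,dQ^\omega$ is $p_\theta=f(\omega-\theta)\Lambda_\omega(\theta)$. By Leibniz's rule,
$$\|\partial_\theta^Kp_\theta\|_{L^1}\le2K!\,b^{-K}\sum_{j\le K}\frac{(2K+2)^j}{j!}\le2e^2K!\,(2a)^{-K}.$$
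So $p_\theta$ differs in $L^1$ from its Taylor polynomial of degree $K-1$ at zero by at most
$$2e^2\{\theta/(2a)\}^K\le2e^2\,2^{-K}\theta/a.$$
The polynomial integrates to zero against $\mu_0-\mu_1$. Since total variation is half the $L^1$-distance and $e^2<8$, the lemma follows. ∎

#### 3.3.2. Matching moments

**Lemma 2.** *Let $K\ge2$, $z>0$ and $\theta_*=a\tanh^2\{z/(K-1)\}$. There are probability measures $\mu_0$ on $\{0\}\cup[\theta_*,a]$ and $\mu_1$ on $[\theta_*,a]$ that have the same moments of order less than $K$ and satisfy $\mu_0([\theta_*,a])=\tanh^2z$.*

*Proof.* Map the $K$ extremal points of the Chebyshev polynomial $T_{K-1}$ affinely from $[-1,1]$ to $[\theta_*,a]$. Lagrange interpolation gives a signed measure $\ell$ on these nodes such that $\int P\,d\ell=P(0)$ for every polynomial $P$ of degree less than $K$. In particular, $\ell$ has total mass one.

Zero lies outside $[\theta_*,a]$, so the weights of $\ell$ alternate in sign. The values $\pm1$ of the transformed Chebyshev polynomial at the nodes alternate as well. Hence the total mass of $|\ell|$ is
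$$T_{K-1}\Big(\frac{a+\theta_*}{a-\theta_*}\Big)=T_{K-1}\Big(\cosh\frac{2z}{K-1}\Big)=\cosh2z.$$
The positive and negative parts $\ell_+$ and $\ell_-$ thus have masses $\cosh^2z$ and $\sinh^2z$. Take $\mu_1=\ell_+/\cosh^2z$ and $\mu_0=(\delta_0+\ell_-)/\cosh^2z$. ∎

#### 3.3.3. The cosine transform of the singular values

**Lemma 3.** *There is a universal constant $C_0\ge1$ such that, in model (2), for every $M$ and every $0\le s\le d_1$, the statistic (6) satisfies*
$$\mathbb E\hat F(s)=\sum_j\Big\{1-\cos\frac{s\,\sigma_j(M)}{\sqrt\kappa}\Big\},\qquad\operatorname{Var}\hat F(s)\le C_0e^{C_0s}.$$

*Proof.* Take $n=1$ and put $W=Z+\mathrm iZ'$, so that $A=(M+W)(M+W)^T/\kappa$. The function $g(W)=\operatorname{tr}\cos(s\sqrt A)$ is entire in the entries of $W$, and
$$|g(W)|\le d_1\cosh(s\|M+W\|_\infty/\sqrt\kappa).$$
It is therefore square integrable. The law of $W$ is invariant under $W\mapsto e^{\mathrm i\vartheta}W$. Averaging over $\vartheta$ and using the mean value property gives $\mathbb Eg(W)=g(0)$, which is the first claim.

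For the variance, let
$$S(s)=\sum_{j\ge0}\frac{(-1)^js^{2j+1}A^j}{(2j+1)!}.$$
This is a complex symmetric matrix, and the matrix of complex partial derivatives of $g$ is $-s\kappa^{-1}S(s)(M+W)$. The Gaussian Poincaré inequality, applied to the real and imaginary parts of $g$ as functions of $(Z,Z')$, gives
$$\operatorname{Var}\hat F(s)\le2s^2\kappa^{-2}\,\mathbb E\|S(s)(M+W)\|_2^2.\tag{20}$$

Multiplying $M$ and $W$ on the right by a real orthogonal matrix changes neither $A$ nor the law of $W$. We may thus assume $M=(M_0,0)$ and $W=(W_0,W_1)$, where $M_0$ and $W_0$ are $d_1\times d_1$. Then
$$A=BB^T+N,\qquad B=(M_0+W_0)/\sqrt\kappa,\qquad N=W_1W_1^T/\kappa.$$
Put $\beta=(1+\|N\|_\infty)^{1/2}$ and $\gamma=\|\operatorname{Im}B\|_\infty+\beta$. Since $M_0$ is real, $\gamma$ does not depend on $M_0$.

We bound $S(s)$ by an energy estimate. For $u_0\in\mathbb C^{d_1}$, the function $u(s)=S(s)u_0$ solves $u''=-Au$ with $u(0)=0$ and $u'(0)=u_0$. Let
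$$H=|u'|^2+|B^Tu|^2+\beta^2|u|^2.$$
Writing $*$ for the conjugate transpose and a bar for entrywise conjugation, we have
$$\begin{aligned}\tfrac12H'&=\operatorname{Re}\,u'^*(\bar B-B)B^Tu+\operatorname{Re}\,u'^*(\beta^2I-N)u\\&\le2\|\operatorname{Im}B\|_\infty|u'||B^Tu|+2\beta^2|u'||u|\ \le\ \gamma H.\end{aligned}$$
Hence $H(s)\le e^{2\gamma s}|u_0|^2$. It follows that $S(s)$ and $S(s)B=(B^TS(s))^T$ both have operator norm at most $e^{\gamma s}$. Therefore
$$\|S(s)(M+W)\|_2^2=\kappa\|S(s)B\|_2^2+\|S(s)W_1\|_2^2\le e^{2\gamma s}(\kappa d_1+\|W\|_2^2).$$
We have $d_1\le\kappa$ and $\mathbb E\|W\|_2^4\le C\kappa^4$. By (20) and the Cauchy–Schwarz inequality,
$$\operatorname{Var}\hat F(s)\le Cs^2(\mathbb Ee^{4\gamma s})^{1/2}.\tag{21}$$

It remains to control $\gamma$. Write $W_1=G_1+\mathrm iG_2$ and $G_\pm=(G_1\pm G_2)/\sqrt2$. Then
$$W_1W_1^T=(G_1G_1^T-G_2G_2^T)+\mathrm i\,(G_+G_+^T-G_-G_-^T).$$
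Each of the four matrices $G_1,G_2,G_+,G_-$ is standard Gaussian of size $d_1\times(d_2-d_1)$, and the means of the four products cancel. By (9), $\|N\|_\infty\le12(1+v)^2$ with probability at least $1-8e^{-d_1v^2/2}$, for every $v\ge0$. Also $\|\operatorname{Im}B\|_\infty\le2+v$ with probability at least $1-2e^{-d_1v^2/2}$. Thus
$$P\big(\gamma>C(1+v)\big)\le10e^{-d_1v^2/2}.$$
Integrating this tail gives $\mathbb Ee^{4\gamma s}\le C\exp(Cs+Cs^2/d_1)$. For $s\le d_1$, inserting this in (21) completes the proof. ∎
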